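\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\IK}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fS}{\mathfrak S}
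\newcommand{\hB}{\widehat{\mathcal B}}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Solutions of systems of quasianalytic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G(x,y)=0$ be a finite system of equations of an arbitrary quasianalytic class $\cQ$, in any number of unknowns $y$. We show that every formal power series solution is approximated, to any order $k$, by a $\cC^k$ solution which becomes of class $\cQ$ after finitely many blowings-up. If the formal solution is isolated, or if $x$ has at most two components, there is a $\cC^\infty$ solution definable in the $o$-minimal structure generated by $\cQ$. This extends a theorem of Belotto da Silva, Biborski and Bierstone on equations in one unknown. We also prove that nested formal solutions are approximated by nested definable $\cC^k$ solutions, for every finite $k$. In the nested case, $k=\infty$ is impossible.
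\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

We study finite systems of equations $G(x,y)=0$, where $x=(x_1,\ldots,x_n)$, $y=(y_1,\ldots,y_m)$, and the components of $G$ lie in a quasianalytic class $\cQ$ (Section \ref{sec:prelim}). A formal power series solution $y=H(x)$ is given at a single point. The problem is to construct, from functions of the given class, a true solution that agrees with $H$ to a prescribed order. For analytic equations, this is done by Artin's theorem \cite{Artin}.

Let $\IR_\cQ$ be the expansion of the real field by the restricted functions of class $\cQ$. It is $o$-minimal and polynomially bounded \cite{RSW}. \emph{Throughout the article, $\cQ'$ denotes the class of $\cC^\infty$ functions that are locally definable in $\IR_\cQ$.} This class contains $\cQ$ and is quasianalytic \cite{Mil}. There are two main examples.

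\smallskip\noindent
(1)\, If $\cQ$ is a quasianalytic Denjoy-Carleman class $\cQ_M$, then every germ of class $\cQ'$ lies in a shifted class $\cQ_{M^{(p)}}$, where $M^{(p)}_j=M_{pj}$ \cite{BBC}.

\smallskip\noindent
(2)\, If $\cQ$ consists of the $\cC^\infty$ functions locally definable in a polynomially bounded $o$-minimal structure, then $\cQ'=\cQ$.

\smallskip
Belotto da Silva, Biborski and Bierstone proved that, if $m=1$ and $G\neq0$, then $H$ is the Taylor expansion of a solution of class $\cQ'$ \cite[Thm.\,1.1]{BBB}. They obtained the same conclusion for the factors of a monic polynomial \cite[Thm.\,1.2]{BBB}, and raised the question of a linear equation in several unknowns \cite[Rmks.\,7.5(4)]{BBB}. Belotto da Silva and Kiro have shown that $\cQ'$ cannot be replaced by $\cQ$, even for $n=2$, $m=1$ \cite{BK}. Linear systems are known to have $\cC^\infty$ solutions if they are formally solvable at every point \cite{BMdiv}, and definable $\cC^k$ solutions if they have solutions of sufficiently high differentiability \cite{BCM}.

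Our first theorem applies to all systems. We call a germ $h$ \emph{blow-quasianalytic} if $h\circ\s$ is of class $\cQ$, for some finite composite $\s$ of blowings-up over a neighbourhood of the given point. Such a germ is definable in $\IR_\cQ$, and is zero if it vanishes to infinite order. A formal solution is \emph{isolated} if, for some $l$, no other formal solution agrees with it to order $l$.

\begin{theorem}\label{thm:main}
Let $G(x,y)$ be a mapping of quasianalytic class $\cQ$, defined near $(a,b)\in\IR^n\times\IR^m$. Let $y=H(x)$ be a formal power series solution of $G(x,y)=0$ at $a$, with $H(a)=b$, and let $k\in\IN$. Then, in a neighbourhood of $a$:
\begin{enumerate}
\item There is a blow-quasianalytic $\cC^k$ solution which agrees with $H$ to order $k$.
\item If $H$ is isolated, there is a solution of class $\cQ'$ with Taylor expansion $H$.
\item If $n\leq2$, there is a solution of class $\cQ'$ which agrees with $H$ to order $k$.
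\end{enumerate}
\end{theorem}

Assertion (2) contains both theorems of \cite{BBB} quoted above, since the equations in question have only finitely many formal solutions. The proof also determines when there is no loss of regularity. Let $\cQ_n$ be the ring of germs of class $\cQ$ at $0\in\IR^n$.

\begin{theorem}\label{thm:noeth}
Fix a quasianalytic class $\cQ$ and $n\geq1$. The following are equivalent.
\begin{enumerate}
\item For all $m$, $G$, $H$ and $k$ as in Theorem \ref{thm:main}, there is a solution of class $\cQ$ which agrees with $H$ to order $k$.
\item The ring $\cQ_n$ is Noetherian.
\end{enumerate}
\end{theorem}

Nothing is assumed here about the rings $\cQ_{n+m}$ in which the equations lie.

Problems such as composition and Weierstrass division require some of the unknowns to depend on fewer variables. Fix $n_1,\ldots,n_m\in\{0,\ldots,n\}$. A mapping, or a tuple of formal power series, is \emph{nested} if its $i$th component depends only on $x_1,\ldots,x_{n_i}$, for each $i$. Nested approximation holds for algebraic equations \cite{Pop}, but fails for analytic equations \cite{Gab71}; see \cite{Rond}. We show that it holds in every quasianalytic class, with any finite order of differentiability.

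\begin{theorem}\label{thm:nested}
In Theorem \ref{thm:main}, suppose that $H$ is nested. Then there is a nested $\cC^k$ solution near $a$ which is definable in $\IR_\cQ$ and agrees with $H$ to order $k$.
\end{theorem}

This is optimal. There may be no nested $\cC^\infty$ solution at all, and the neighbourhood may have to shrink as $k$ grows (Example \ref{ex:smooth}).

Theorems \ref{thm:main} and \ref{thm:noeth} are proved in Sections \ref{sec:prime} and \ref{sec:systems}. We follow the plan of N\'eron--Popescu desingularization \cite{Pop}, which shrinks the singular locus one prime at a time. Since Weierstrass preparation and Noetherianity are unavailable, we establish the necessary ideal inclusions only formally, and then convert them to inequalities.

Theorem \ref{thm:nested} is proved independently, in Sections \ref{sec:jets}--\ref{sec:nested}. The main step is a theorem on two $o$-minimal structures: a smooth section in the larger structure, of a set definable in the smaller, can be replaced by a $\cC^k$ section in the smaller (Theorem \ref{thm:descent}). It applies to formal solutions because formal power series are definable functions over the Puiseux field, by a theorem of Lipshitz and Robinson \cite{LR}.

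\section{Quasianalytic classes and $o$-minimal structures}\label{sec:prelim}

The letters $C,c$ denote positive constants, which may change from line to line. If $F$ is a finite family of functions, then $|F|$ is its Euclidean norm and $(F)$ is the ideal that it generates. We write $R:=\IR[\![x_1,\ldots,x_n]\!]$, and we always take $(a,b)=(0,0)$ in the theorems above.

\subsection{Quasianalytic classes}
As in \cite[Def.\,2.1]{BBB}, a \emph{quasianalytic class} $\cQ$ is given by a sheaf of algebras of $\cC^\infty$ functions on each $\IR^n$, containing the polynomials and stable under composition, with three properties: a function vanishing on a hyperplane $x_i=a$ is divisible by $x_i-a$; the inverse function theorem holds; and a germ $f$ is determined by its Taylor expansion $\hat f$. The class is then stable under differentiation, and Taylor's formula holds with remainder in the class. Thus $\cQ_n\subset R$ is a local ring with completion $R$. We write $\fm=(x_1,\ldots,x_n)$ for the maximal ideal of either ring.

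Centres of blowings-up are nowhere dense closed $\cQ$-submanifolds. We will use the following known results.
\begin{enumerate}
\item[(Q1)] Given finitely many $\cQ$-functions on a $\cQ$-manifold, there is a finite composite $\s$ of blowings-up, over a neighbourhood of any compact set, such that their pull-backs locally generate either the zero ideal or the ideal of a monomial. The Jacobian determinant of $\s$ is a monomial times a unit in the same coordinates \cite[Thm.\,5.9]{BM}.
\item[(Q2)] Let $\s:M\to V$ be a finite composite of blowings-up of a neighbourhood $V$ of $0$, whose Jacobian determinant is locally a monomial times a unit. Let $f\in\cQ(M)$ and $H\in R$. If $\hat f_z=H\circ\hat\s_z$ for all $z\in\s^{-1}(0)$, then $f=h\circ\s$ over a neighbourhood of $0$, where $h$ is $\cC^\infty$ \cite[Cor.\,4.5]{BBB}.
\item[(Q3)] If $f,g\in\cQ'_n$ and $\hat g$ divides $\hat f$, then $g$ divides $f$ in $\cQ'_n$ \cite{Now}, \cite[Prop.\,4.9]{BBB}.
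\item[(Q4)] Every nonzero germ at $0^+$ definable in $\IR_\cQ$ has the form $t^qg(t^{1/p})$, where $q\in\mathbb Q$, $p$ is a positive integer, and $g$ is a unit of $\cQ_1$ \cite[\S5]{RSW}.
\end{enumerate}

\begin{lemma}\label{lem:res}
\emph{(1)}\, If $f,g_1,\ldots,g_s$ are germs of class $\cQ$ and $\hat f\in(\hat g)$, then $|f|\leq C|g|$.

\emph{(2)}\, Let $w(x)$ be a blow-quasianalytic mapping, and let $f,\psi$ be germs of class $\cQ$ at $(0,w(0))$. Suppose that $\phi(x):=f(x,w(x))/\psi(x,w(x))$ is continuous, when extended by $0$ at the zeros of the denominator. Then $(w,\phi)$ is blow-quasianalytic.
\end{lemma}

\begin{proof}
(1)\, We can assume $g\neq0$. Apply (Q1) to $g$. At each point of the compact fibre over the given point, $f\circ\s$ is formally divisible by the monomial generating $(g\circ\s)$. It is therefore divisible by it in the class $\cQ$.

(2)\, Blow up so that $w$ becomes of class $\cQ$, and apply (Q1) to the denominator. Locally, either $\phi\circ\s=0$, or $\phi\circ\s$ is a continuous quotient of a $\cQ$-function by a monomial. In the second case, it is of class $\cQ$, by repeated division by coordinates.
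\end{proof}

The next lemma is Tougeron's implicit function theorem \cite[Ch.\,III]{Tou}.

\begin{lemma}\label{lem:tou}
Let $\Phi(y,z)$ be a germ of class $\cQ$ at $(y_0,0)$, with values in $\IR^r$. Suppose that $(\p\Phi/\p z)(y,0)B_i(y)=\de_i(y)\,\mathrm{Id}$, for finitely many matrices $B_i$ and functions $\de_i$ of class $\cQ$. Then there is a germ $T(y,\eta)$ of class $\cQ$, where $\eta=(\eta_{ij})$ and $\eta_{ij}\in\IR^r$, such that $T(y,0)=0$ and
$$
\Phi(y,T(y,\eta))=\Phi(y,0)-\sum_{i,j}\de_i(y)\de_j(y)\eta_{ij}.
$$
\end{lemma}

\begin{proof}
Write $\Phi(y,z)=\Phi(y,0)+(\p\Phi/\p z)(y,0)z+Q(y,z)[z,z]$, where $Q(y,z)$ is bilinear. Substitute $z=\sum\de_iz_i$, where $z_i=\sum_jB_jt_{ij}$. Then
$$
\Phi(y,z)-\Phi(y,0)=\sum_{i,j}\de_i\de_j\bigl(t_{ij}+Q(y,z)[z_i,z_j]\bigr).
$$
The equations $t_{ij}+Q(y,z)[z_i,z_j]=-\eta_{ij}$ can be solved for $t$, by the implicit function theorem.
\end{proof}

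\subsection{Polynomially bounded structures}
Consider a polynomially bounded $o$-minimal expansion of a real closed field $K$. Definability is always with parameters, and constants $C,c$ lie in $K$. We use cell decomposition, dimension theory and differential calculus as in \cite{vdD}, together with the following facts.
\begin{enumerate}
\item[(O1)] Elementary extensions are polynomially bounded \cite{Mil2}. By compactness, for every definable family of functions $\gamma_\la(r)$ that are positive for small $r>0$, there exists $N\in\IN$ such that each $\gamma_\la(r)\geq r^N$, for small $r>0$.
\item[(O2)] (\L ojasiewicz inequality.) If $f,g$ are continuous definable functions on a closed bounded definable set, and $f^{-1}(0)\subset g^{-1}(0)$, then $|g|^N\leq C|f|$, for some $N\in\IN$.
\item[(O3)] Given $l\in\IN$ and a bounded open definable set $\Om\subset K^q$, there is a definable $\cC^l$ function $\om\geq0$ on $K^q$ such that $\Om=\{\om>0\}$.
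\end{enumerate}
For (O3), approximate the distance to the boundary within a factor $2$ by a definable $\cC^l$ function on $\Om$ \cite{Esc}. By (O2), a high power of this function extends by zero to a $\cC^l$ function.

\subsection{Two elementary estimates}\label{subsec:est}
The following hold over $\IR$, and for definable functions over $K$. If $f$ is $\cC^l$ on a ball of centre $x$ and radius $r$, then
\begin{equation}\label{eq:interp}
|D^jf(x)|\leq C\bigl(r^{-j}\sup|f|+r^{l-j}\sup|D^lf|\bigr),\qquad j\leq l,
\end{equation}
by Taylor's formula and the equivalence of norms on polynomials of degree $<l$.

Secondly, suppose that $\om$ is Lipschitz, $f$ is $\cC^k$ on $\{\om\neq0\}$, and $|D^jf|\leq C\om^2$ for $j\leq k$. Then the extension of $f$ by zero is $\cC^k$, because these derivatives are $O(\dist(\cdot,\om^{-1}(0))^2)$.

\section{Desingularization at a formal prime}\label{sec:prime}

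We will need to add unknowns freely. For each element of $R$, take countably many variables that stand for this element. Let $w$ be a finite list of these variables, and $W$ the list of series that they stand for. Let $\cB_w$ be the ring of germs of class $\cQ$ in $(x,w)$ at $(0,W(0))$, and let $\hB_w\supset\cB_w$ be the corresponding ring of formal power series. Set $\cB:=\bigcup\cB_w$ and $\hB:=\bigcup\hB_w$.

Substitution $F\mapsto F^*:=F(x,W(x))$ is a homomorphism $\hB\to R$. Its restriction to $\cB$ is surjective; let $I\subset\cB$ be the kernel of this restriction.

\begin{proposition}\label{prop:prime}
Let $P\subset\cB$ and $F\subset I$ be finite families, and let $\fp$ be a minimal prime of $(P^*)\subset R$. After enlarging $F$, there exist $f=(f_1,\ldots,f_r)$ in $I$, a finite family $F_1\subset I$ containing $F$ and $f$, and $\mu\in\cB$ with $\mu^*\notin\fp$, such that:
\begin{enumerate}
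\item $\mu$ is a multiple in $\cB$ of an $r\times r$ minor of $\p f/\p w$;
\item $\mu\cdot(F)\subset(f)+(P)^2+(P,F_1)\cdot(F)$, as ideals of $\hB$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fq\subset\cB$ be the inverse image of $\fp$. Let $\La:=\cB_\fq$, with maximal ideal $\fn$ and residue field $\kappa$. Then $\La/I\La=R_\fp$. Let $\hL$ be the localization of $\hB$ at the multiplicative set
$$
\Sigma:=(\cB\setminus\fq)+\fq\hB.
$$
Then $\La\subset\hL$, and substitution extends to $\hL\to R_\fp$. A subscript $w$ indicates the same constructions for a finite list of variables. For $\phi\in\La$, let $d\phi$ be the vector of all first partial derivatives of $\phi$, reduced modulo $\fn$. The restriction of $d$ to $\fn$ is $\La$-linear.

\begin{claim}\label{claim:gen}
Suppose that $g=(g_1,\ldots,g_s)$ lies in $\fn_w$, and that $dg_1,\ldots,dg_s$ form a basis of the $\kappa$-span of $d\fn_w$. Then $\fn_w\hL_w=(g)\hL_w$.
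\end{claim}

Complete $g$ by some of the variables $x,w$ to a system whose Jacobian matrix is invertible over $\La_w$. The dual derivations $D_1,D_2,\ldots$ commute and preserve $\La_w$. If $j>s$, then $D_j\fn_w\subset\fn_w$, by the hypothesis on $g$. So $D_j$ preserves $J:=\fn_w\hL_w$.

By the definition of $\Sigma$, every maximal ideal of $\hL_w$ contains $J$. Localize at one of them. In the resulting regular local ring, $g$ is part of a regular system of parameters, so $(g)$ is a prime of height $s$. Let $\mathfrak r$ be a minimal prime of $J$. In characteristic zero, a derivation preserving an ideal preserves its minimal primes \cite{Sei}. Hence the Jacobian matrix of the elements of $\mathfrak r$ has rank at most $s$ modulo $\mathfrak r$. This rank is the height of $\mathfrak r$, by the Jacobian criterion for power series rings \cite[\S30]{Mat}. Therefore $\mathfrak r=J=(g)$, which proves the claim.

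Choose $e\geq1$ such that $\fp^eR_\fp\subset(P^*)R_\fp$; that is,
\begin{equation}\label{eq:e}
\fn^e\subset(P)\La+I\La.
\end{equation}
Set $N:=2e$ and $\fN:=\La\cap\fn^N\hL$.

\begin{claim}\label{claim:sq}
If $\phi\in\fn$ and $d\phi=0$, then $\phi\in\fn^2+\fN$.
\end{claim}

Choose $w$ such that $\phi\in\fn_w$, take $g$ and $D_i$ as above, and set
$$
\phi^\sharp:=\sum_{\al\in\IN^s,\ |\al|<N}\frac{(-g)^\al}{\al!}D^\al\phi.
$$
Then $\phi-\phi^\sharp\in\fn^2$. The sums defining $D_i\phi^\sharp$, $i\leq s$, telescope to elements of $(g)^{N-1}$. So the operator $\sum_{i\leq s}g_iD_i$ maps $\phi^\sharp$ into $(g)^N$. This operator acts on $(g)^j\hL_w/(g)^{j+1}\hL_w$ as multiplication by $j$. Since $\phi^\sharp\in(g)\hL_w$, by Claim \ref{claim:gen}, it follows that $\phi^\sharp\in(g)^N\hL_w$. This proves the claim.

Let $p$ be a list of variables standing for a regular system of parameters of $R_\fp$. Then $\fn=(p)\La+I\La$. By \eqref{eq:e}, we can enlarge $F$ so that $(p)^e\subset(P,F)\La$. Choose $\Xi\subset I$ such that the differentials of the elements of $p$ and $\Xi$ form a basis of $d\fn$. By Claim \ref{claim:sq},
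$$
\fn=(p,\Xi)\La+\fn^2+\fN.
$$
Consider $\La/((\Xi)\La+\fN)$. The $N$th power of its maximal ideal is zero, so this ideal is generated by $p$. The natural homomorphism from this ring to $R_\fp/\fp^NR_\fp$ is injective on each graded piece, since the monomials in $p$ of degree $j<N$ have independent images. It is therefore injective, and
$$
I\subset(\Xi)\La+\fN.
$$

Thus $F\subset(f)\hL+\fn_w^N\hL$, for a finite family $f\subset\Xi$ and a list $w$ such that $p,f\subset\cB_w$. Complete $(p,f)$ to a family $(p,f,g')$ as in Claim \ref{claim:gen}. Each $g'_i$ is congruent modulo $(p)\La$ to a unit times an element $f'_i\in I$. Add the $f'_i$ to $f$. The differentials of $f$ remain independent, and now $\fn_w\subset(p,f)\hL$. Hence, in $\hL$,
$$
(F)\subset(f)+(p)^{2e}\subset(f)+(P,F)^2.
$$

Clearing denominators, we find $\mu_0\in\cB\setminus\fq$ and $\phi\in\fq\hB$ such that
$$
(\mu_0+\phi)\cdot(F)\subset(f)+(P,F)^2\quad\text{in }\hB.
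$$
By \eqref{eq:e}, $\mu_1\phi^e\in(P,F_1)\hB$, for some $\mu_1\in\cB\setminus\fq$ and some finite $F_1\subset I$ containing $F$ and $f$. Since $\mu_0+\phi$ divides $\mu_0^e-(-\phi)^e$, property (2) holds with $\mu:=\mu_1\mu_0^e$.

Finally, differentiating $f^*=0$ shows that the columns of $(\p f/\p x)^*$ are linear combinations of the columns of $(\p f/\p w)^*$. So some $r\times r$ minor of $\p f/\p w$ lies outside $\fq$. Multiply $\mu$ by this minor.
\end{proof}

\section{Systems of quasianalytic equations}\label{sec:systems}

We keep the notation of Section \ref{sec:prime}. The following statement is designed for induction. Its case $P=0$, $W=H$, $F=G$ gives Theorem \ref{thm:main}(1), as well as the implication (2)$\implies$(1) of Theorem \ref{thm:noeth}.

\begin{proposition}\label{prop:ind}
Let $P\subset\cB_w$ and $F\subset I\cap\cB_w$ be finite families, and let $k\in\IN$.
\begin{enumerate}
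\item There is a blow-quasianalytic $\cC^k$ germ $w(x)$, agreeing with $W$ to order $k$, such that $|F(x,w(x))|\leq C|P(x,w(x))|$.
\item If $\cQ_n$ is Noetherian, there is a germ $w(x)$ of class $\cQ$, agreeing with $W$ to order $k$, such that $(F(x,w(x)))^2\subset(P(x,w(x)))$ in $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Noetherian induction on the radical $\fa$ of $(P^*)\subset R$. Suppose first that $(P^*)$ contains a power $\fm^l$. Let $w(x)$ be a Taylor polynomial of $W$ of high order. Then $F(x,w(x))\subset\fm^l\subset(P(x,w(x)))$, by Nakayama's lemma. Both assertions follow, using Lemma \ref{lem:res}(1).

Otherwise, $\fa$ has a minimal prime $\fp\neq\fm$. Apply Proposition \ref{prop:prime}; enlarging $F$ and $w$ only strengthens the assertions. After multiplying $\mu$ by a coordinate $x_i\notin\fp$, we can assume that $\mu$, like $P$, vanishes at $(0,W(0))$. Since $\mu^*\notin\fa$, the inductive hypothesis applies to $F_1$ together with the family of all monomials of any given degree in $\mu,P$.

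Let $\de=(\de_i)$ be the family consisting of $\mu$ and all products of two members of $P$. Apply Lemma \ref{lem:tou} to
$$
f(x,w+v)-\sum_{i,j}P_i(x,w+v)P_j(x,w+v)u_{ij},\qquad u_{ij}\in\IR^r,
$$
with $y=(x,w)$ and $z=(v,u)$. The hypothesis of the lemma holds by Proposition \ref{prop:prime}(1). We get a germ $T(x,w,\eta)$ of class $\cQ$, vanishing for $\eta=0$, such that
\begin{equation}\label{eq:corr}
f(x,w+T)\equiv f(x,w)-\sum\de_i(x,w)\de_j(x,w)\eta_{ij}\mod(P(x,w+T))^2.
\end{equation}
In both cases, we will find $w(x)$ and $\eta(x)$ for which the right-hand side vanishes. We then show that $\tilde w(x):=w(x)+T(x,w(x),\eta(x))$ has the required properties.

\smallskip\noindent
(1)\, Set $\psi:=\sum\de_i^2$ and $\rho:=|\mu|+|P|$, so that $c\rho^4\leq\psi\leq C\rho^2$. By induction, there is a blow-quasianalytic $\cC^{k+4}$ germ $w(x)$, agreeing with $W$ to order $k$, along which $|F_1|\leq C\psi^{k+4}$. Regard all functions as functions of $x$, by substituting $w(x)$.

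Apply \eqref{eq:interp} on balls of radius $c\psi(x)$. This gives $|D^jf|\leq C\psi^{k+4-j}$ where $\psi\neq0$. So the derivatives of $\phi:=f/\psi^2$ of order at most $k$ are $O(\psi^2)$. By \S\ref{subsec:est} and Lemma \ref{lem:res}(2), $\phi$ extends by zero to a $\cC^k$ mapping, and $(w,\phi)$ is blow-quasianalytic. Take $\eta_{ij}:=\de_i\de_j\phi$.

Then $\tilde w$ is blow-quasianalytic and $\cC^k$, and $|\tilde w-w|\leq C\psi^{k+2}$. Since $\psi=O(|x|^2)$, the $k$-jet at $0$ is unchanged. Moreover, the values of $\rho$ along $w$ and $\tilde w$ are comparable. Along $\tilde w$, we therefore have $|F_1|\leq C\rho^2$, and also $|f|\leq C|P|^2$, by \eqref{eq:corr}. Proposition \ref{prop:prime}(2) and Lemma \ref{lem:res}(1) now give
$$
|\mu||F|\leq C|P|^2+C(|P|+\rho^2)|F|.
$$
Fix a small $c>0$. At points near $0$ where $|P|<c|\mu|$, the last term is at most $|\mu||F|/2$, so $|F|\leq C|P|^2/|\mu|\leq C|P|$. At the other points, $|F|\leq C\rho^2\leq C|P|^2$.

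\smallskip\noindent
(2)\, Let $l$ be the number of members of the family $\mu,P$. By induction, there is a germ $w(x)$ of class $\cQ$, agreeing with $W$ to order $k$, along which
$$
(F_1)^2\subset\fb^{2(k+6+l)}R,\quad\text{where }\fb:=(\mu,P)\cQ_n.
$$
So the members of $F_1$ are integral over $\fb^{k+6+l}R$. By the Brian\c con--Skoda theorem \cite{LS}, the integral closure of $\fb^{j+l}R$ lies in $\fb^jR$, for every $j$. Since $R$ is faithfully flat over $\cQ_n$, we get $F_1\subset\fb^{k+6}$. As $\fb^2\subset(\de)$, we can write $f=\sum\de_i\de_j\eta_{ij}$, where the components of $\eta$ lie in $\fb^{k+2}$.

Then $\tilde w\equiv w$ modulo $\fb^{k+2}$. So the $k$-jet is unchanged, and so is the ideal $\fb$, by Nakayama's lemma. Now substitute $\tilde w$ and work in $R/(P)$. There $f=0$, by \eqref{eq:corr}, and $(F_1)\subset(\mu^2)$. Proposition \ref{prop:prime}(2) gives $\mu\cdot(F)\subset\mu^2\cdot(F)$, so $\mu\cdot(F)=0$. Hence $(F)^2\subset\mu^2\cdot(F)=0$.
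\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:noeth}]
Applied to linear equations, (1) says that
\begin{equation}\label{eq:closed}
JR\cap\cQ_n=J,\quad\text{for every finitely generated ideal }J\subset\cQ_n.
\end{equation}
For any ideal $J$, finitely many elements of $J$ generate $JR$. By \eqref{eq:closed}, they generate $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $I_H$ be the ideal of germs $F(x,y)$ of class $\cQ$ such that $F^*:=F(x,H(x))=0$. Choose $f=(f_1,\ldots,f_r)$ in $I_H$ such that $(\p f/\p y)^*$ has rank $r$, with $r$ maximal.

Suppose that $r<m$. Bordering a nonzero $r\times r$ minor gives a vector field $\xi=\sum\xi_i\,\p/\p y_i$ of class $\cQ$, with some $\xi_i^*\neq0$, such that $\xi F$ is an $(r+1)\times(r+1)$ minor of $\p(f,F)/\p y$, for all $F$. By maximality, $\xi I_H\subset I_H$. For $\ep\in\fm$, the local homomorphism $F\mapsto\sum_j\ep^j(\xi^jF)^*/j!$ fixes $x$ and annihilates $I_H$. It is therefore substitution of a formal solution $H+\ep\xi^*+O(\ep^2)$. Taking $\ep\neq0$ of high order contradicts the assumption that $H$ is isolated. So $r=m$.

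Let $l\geq1$ be at least the order of $\det(\p f/\p y)^*$. For $k\geq l$, let $h_k$ be a solution of $f=0$, $G=0$ given by Theorem \ref{thm:main}(1), and set $h:=h_l$. Then $A(x)(h_k-h)=0$, where
$$
A(x):=\int_0^1\frac{\p f}{\p y}\bigl(x,h(x)+t(h_k(x)-h(x))\bigr)\,dt.
$$
The $\cC^l$ function $\det A$ has a nonzero $l$-jet at $0$, so its zero set has empty interior near $0$. Hence $h=h_k$ near $0$, for every $k$.

Choose $\s$ such that $h\circ\s$ is of class $\cQ$. By (Q1), we can assume that the Jacobian determinant of $\s$ is locally a monomial times a unit. Since $h$ agrees with $H$ to every order, the Taylor expansion of $h\circ\s$ at each $z\in\s^{-1}(0)$ is $H\circ\hat\s_z$. By (Q2), $h$ is $\cC^\infty$ near $0$, and hence of class $\cQ'$.
\end{proof}

Theorem \ref{thm:main}(3) follows from Theorem \ref{thm:noeth} for the class $\cQ'$, and the next lemma. A similar passage from principal ideals to all ideals is made in \cite{BK}, for certain Denjoy-Carleman classes.

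\begin{lemma}
The ring $\cQ'_n$ is Noetherian if $n\leq2$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear, so let $n=2$. Note that an ideal of $\cQ'_2$ contains $\fm^l$ if its extension to $R$ does, by Nakayama's lemma.

We first show that every irreducible formal factor $\pi$ of a nonzero germ is associate in $R$ to an element of $\cQ'_2$. Some derivative $g$ of the germ (perhaps of order zero) satisfies $\hat g=\pi\beta$, where $\pi\nmid\beta$. Then $(\pi,\beta)\supset\fm^l$, for some $l$. Let $\pi_0,\beta_0$ be the Taylor polynomials of $\pi,\beta$ of order $j>2l$. Then $\pi_0\beta_0-g\in(\pi_0,\beta_0)^2\fm^{j-2l}$.

Lemma \ref{lem:tou}, applied to $(\pi_0+z_1)(\beta_0+z_2)-g$, gives a divisor $\pi_j$ of $g$ in $\cQ'_2$ such that $\pi_j\equiv\pi$ modulo $\fm^{j-2l}$. Since $\hat g$ has finitely many divisors up to units, infinitely many $\pi_j$ generate the same proper ideal of $R$. This ideal is closed, so it contains $\pi$. Being principal, it equals $(\pi)$.

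Now let $J\neq0$ be a finitely generated ideal, and let $\phi\in JR\cap\cQ'_2$. By the above, the formal greatest common divisor of $J$ can be taken in $\cQ'_2$. By (Q3), we can divide $\phi$ and $J$ by it. Then $J$ contains a power $\fm^l$, and $\phi\in J+\fm^l=J$. So \eqref{eq:closed} holds for $\cQ'_2$.
\end{proof}

\section{Sets defined by jets}\label{sec:jets}

In this section and the next, $\fS$ is a polynomially bounded $o$-minimal expansion of a real closed field $K$, and $\fR$ is an expansion of the same ordered field, all of whose definable sets are $\fS$-definable.

Let $X\subset K^n$ be a closed box, and let $V$ be an $\fS$-definable $\cC^\infty$ mapping on a neighbourhood of $X$. Write $j^LV(x)$ for the list of partial derivatives of $V$ of order at most $L$.

\begin{definition}
A \emph{$V$-set} is a set of the form
$$
\{(x,z)\in X\times K^q:\ (x,z,j^LV(x))\in D\},
$$
where $L\in\IN$ and $D$ is $\fR$-definable.
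\end{definition}

The $V$-sets are stable under Boolean operations and under projections that forget some of the variables $z$. Since cells are locally closed, every $V$-set is a finite union of \emph{basic} sets $\{f=0,\ g>0\}$, where $f,g\geq0$ are Lipschitz $\fR$-definable functions of $(x,z,j^LV(x))$. (Use distances to closed sets.)

The next lemma follows Gabrielov's argument for semianalytic sets \cite{Gab96}.

\begin{lemma}\label{lem:closure}
The closure of a $V$-set is a $V$-set. More generally, if $Z\subset(X\times K^q)\times K^{q'}$ is a $V$-set, with fibres $Z_\la\subset X\times K^q$, then $\{(y,\la):y\in\overline{Z_\la}\}$ is a $V$-set.
\end{lemma}

\begin{proof}
We can assume $Z=\{f=0,\ g>0\}$ is basic. Let $B_r$ be the closed ball in $X\times K^q$ of centre $y=(x,z)$ and radius $r$.

If $y\in\overline{Z_\la}$, the maximum of $g$ on $B_r\cap\{f=0\}$ is positive. By (O1), it is at least $r^N$ for small $r$, with $N$ independent of $(y,\la)$. If $y\notin\overline{Z_\la}$ and $r$ is small, then $f>0$ on the closed bounded set $B_r\cap\{g\geq r^N/2\}$. By (O1) again, $f\geq r^{N'}$ on this set for small $r$, with $N'$ independent of $(y,\la)$.

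Obtain $\tilde f,\tilde g$ from $f,g$ by replacing $j^LV$ by its Taylor polynomial of order $N+N'$ at $x$. The errors on $B_r$ are $O(r^{N+N'+1})$. Hence $y\in\overline{Z_\la}$ if and only if, for all small $r>0$, some point of $B_r$ satisfies $\tilde f\leq r^{N'}/2$ and $\tilde g\geq3r^N/4$. This is an $\fR$-definable condition on $y$, $\la$ and a jet of $V$ at $x$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $Z\subset X$ be a closed $V$-set, and let $l\in\IN$. Then $Z=\{x\in X:\al(x,j^LV(x))=0\}$, for some $L$ and some $\fR$-definable $\cC^l$ function $\al\geq0$.
\end{lemma}

\begin{proof}
By (O3), it is enough to define $Z$ by a closed $\fR$-definable set $D$. We use induction on $\dim Z$, the empty set being trivial. We can assume that $Z$ is the closure of a basic set $Z_0=\{f=0,\ g>0\}$. Then $Z\setminus Z_0=Z\cap\{g=0\}$ is a closed $V$-set of smaller dimension. So it is the zero set of a continuous $\fR$-definable function $\phi\geq0$ of $x$ and a jet of $V$. By (O2), $\phi^N\leq Cg$ on $Z$. It follows that $Z=\{f=0,\ \phi^N\leq Cg\}$.
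\end{proof}

Fix a $|K|^+$-saturated elementary extension $\IK$ of $\fS$. The terms $V$-set, $\fR$-definable and $\fS$-definable will still refer to parameters in $K$. Near a point with coordinates in $\IK$, however, neighbourhoods and constants are taken in $\IK$. A function is \emph{smooth at} a point if, for every $l\in\IN$, it is $\cC^l$ in some neighbourhood of that point.

\begin{lemma}\label{lem:min}
Let $y_0=(x_0,z_0)\in\IK^n\times\IK^q$, with $x_0$ in the interior of $X$. Let $A$ be the ring of germs at $y_0$ of the form $F(x,z,j^LV(x))$, where $L\in\IN$ and $F$ is $\fR$-definable and smooth at $(y_0,j^LV(x_0))$. Then there exist $g_1,\ldots,g_r\in A$, vanishing at $y_0$ and with independent differentials, such that the germ $Y=\{g=0\}$ lies in every $V$-set containing $y_0$.
\end{lemma}

\begin{proof}
The ring $A$ is local and stable under differentiation. Choose $g_1,\ldots,g_r$ in its maximal ideal with independent differentials at $y_0$, and $r$ maximal. By Cramer's rule, the tangent bundle of $Y$ has a frame of vector fields with coefficients in $A$. These preserve the maximal ideal, by the choice of $r$. So every element of the maximal ideal vanishes to infinite order at $y_0$ along $Y$. By polynomial boundedness, it vanishes on $Y$.

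Consider a $V$-set containing $y_0$, defined by $D$. Among the $\fR$-definable cells in $D$ that contain $(y_0,j^LV(x_0))$, take one of least dimension. It is the graph of a mapping on an open cell in some of the coordinates. This mapping is smooth at the point in question, because it is $\cC^l$ outside a set of smaller dimension, for each $l$. The equations of the graph therefore give elements of the maximal ideal of $A$, and these vanish on $Y$.
\end{proof}

\section{Descent of smooth sections}\label{sec:descent}

\begin{theorem}\label{thm:descent}
Let $S\subset K^n\times K^m$ be $\fR$-definable. Suppose that $S$ contains the graph of a nested $\fS$-definable $\cC^\infty$ mapping $V$ on a neighbourhood of $0$. Then, for every $k\in\IN$, $S$ contains the graph of a nested $\fR$-definable $\cC^k$ mapping on a neighbourhood of $0$.
\end{theorem}

The proof occupies this section. We use induction on $n$; the case $n=0$ is trivial. Write $V=(U,W)$, where $W$ consists of the components with $n_i=n$. Thus $U$ is independent of $x_n$. From now on, $m$ is the number of components of $W$. Take a small closed box $X$ centred at $0$, and set
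\begin{align*}
S_U&:=\{(x,w)\in X\times K^m:\ (x,U(x),w)\in S\},\\
E&:=\{x\in X:\ (x,W(x))\text{ is not interior to $S_U$ in $X\times K^m$}\}.
\end{align*}
By Lemma \ref{lem:closure}, $E$ is a closed $V$-set. We use a second induction on the dimension $d$ of the germ of $E$ at $0$, for all data and all $k$ at once.

Suppose that $0\notin E$. Then, for some $r>0$, the graph of $U$ near $0$ lies in
$$
\{(x_1,\ldots,x_{n-1},u):\ (x,u,W(0))\in S\text{ whenever }|x_n|\leq r\}.
$$
The theorem follows by induction on $n$, with $W$ replaced by the constant $W(0)$.

So we assume that $0\in E$, and shrink $X$ so that $\dim E=d$. Let $\cJ^L$ be the space of $L$-jets of mappings $(u,w)$. We write its points as $\zeta=(x,u^+,w^+)$, and their components of order zero as $u,w$. Set $\Ga(x):=(x,j^LU(x),j^LW(x))$. The order $L$ will be increased as needed, and functions on $\cJ^L$ pulled back accordingly.

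By Lemma \ref{lem:zero}, $E=\{\al\circ\Ga=0\}$, where $\al\geq0$ is $\fR$-definable and $\cC^{k+1}$. Set $\de(x):=\dist(x,E)$. By (O2), there exist $c_0>0$ and an integer $e\geq1$ such that, on $X$,
\begin{gather}
\al(\Ga(x))\geq c_0\de(x)^e,\label{eq:loj1}\\
|w-W(x)|<c_0\de(x)^e\implies(x,w)\text{ is interior to }S_U.\label{eq:loj2}
\end{gather}
Set $\nu:=e(k+2)$.

\begin{definition}\label{def:corr}
Let $\Om\subset\cJ^L$ be open and $\fR$-definable. An $\fR$-definable $\cC^\nu$ mapping $\rho:\Om\to K^m$ is a \emph{correction} at $a\in E$ if $\Ga(a)\in\Om$ and:
\begin{enumerate}
\item[(i)] $(x,\rho(x,j^LU(x),w^+))\in S_U$, for all $(x,w^+)$ near $(a,j^LW(a))$ with $x\in X$;
\item[(ii)] the derivatives of $\rho\circ\Ga-W$ of order $<\nu$ vanish at $a$.
\end{enumerate}
\end{definition}

\subsection{Corrections at generic points}
Call $a\in E(\IK)$ \emph{generic} if it is interior to $X$ and lies in no $\fS$-definable set of dimension $<d$. The boundary in $E$ of a definable subset has dimension $<d$. So an $\fS$-definable set which contains a generic point $a$ contains a neighbourhood of $a$ in $E$.

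\begin{lemma}\label{lem:local}
There is a correction at every generic point $a$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:min} and genericity, $E$ is given near $a$ by equations
$$
p(x,j^lU(x),j^lW(x))=0
$$
with independent differentials, where $p$ is $\fR$-definable and smooth at the point in question. So $E$ is near $a$ a $\cC^1$ graph over some of the coordinates, which we denote $s(x)$.

\smallskip\noindent
\emph{Step 1. A manifold of polynomial solutions on the slices.}
Let $J$ be the space of pairs $\tau=(b,T)$, where $b\in X$ and $T:K^n\to K^m$ is a polynomial mapping of degree at most $\nu$. Write $T_bW$ for the Taylor polynomial of order $\nu$ of $W$ at $b$, and set $\tau_0:=(a,T_aW)$. Let $Z\subset J\times X$ be the set of $(\tau,x)$ such that
$$
s(x)=s(b),\quad\text{and}\quad(x,w)\notin S_U\ \text{ for some $w$ with }|w-T(x)|\leq|x-b|^{e+1}.
$$
Set $r(\tau):=\min(1,\dist(b,Z_\tau))$. By Lemma \ref{lem:closure} with $\tau$ as parameter, $\{r>0\}\subset J$ is a $U$-set. It contains $\tau_0$. Indeed, on the slice $s(x)=s(a)$ near $a$, we have $\de(x)\geq c|x-a|$ and $T_aW(x)-W(x)=O(|x-a|^{\nu+1})$. So \eqref{eq:loj2} applies if $x\neq a$, while $(a,W(a))\in S_U$.

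Apply Lemma \ref{lem:min} at $\tau_0$, with $U$ in place of $V$. We get a germ of a manifold
$$
Y=\{\tau:\ g(\tau,j^lU(b))=0\},
$$
on which $r>0$. We can assume that $l\geq\nu$ is the same as for $p$, and we represent $Y$ by a $U$-set.

Consider the set of $\tau=(b,T)\in Y$ such that $(\tau,b)$ lies in the closure of $Z\cap(Y\times X)$. This is a $U$-set: apply Lemma \ref{lem:closure} to the mapping $(U(b),U(x))$ on $X\times X$, and then put $x=b$. It does not contain the germ $Y$, because the positive definable function $r|_Y$ is continuous outside a subset of smaller dimension. By the choice of $Y$, it does not contain $\tau_0$. Hence
\begin{equation}\label{eq:uniform}
(\tau,x)\notin Z,\quad\text{for all $\tau\in Y$ near $\tau_0$ and all $x$ near $a$.}
\end{equation}

By genericity, $(b,T_bW)\in Y$ for all $b\in E$ near $a$. So $s(b)$ is a submersion on $Y$ at $\tau_0$. We can therefore choose a list $\la(\tau)$ of coordinates of $J$, including $s(b)$, such that $(\la(\tau),g(\tau,j^lU(b)))$ is a local coordinate system at $\tau_0$.

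\smallskip\noindent
\emph{Step 2. Definition of $\rho$.}
Let $L:=l+\nu$. A point $\zeta=(x,u^+,w^+)\in\cJ^L$ is the $L$-jet at $x$ of unique polynomial mappings $\mathsf U,\mathsf W$ of degree at most $L$. Define first $b_0$, and then $\tau=(b,T)$, by the equations
\begin{align}
s(b_0)&=s(x),&p(b_0,j^l\mathsf U(b_0),j^l\mathsf W(b_0))&=0,\label{eq:sys1}\\
\la(\tau)&=\la(b_0,T_{b_0}\mathsf W),&g(\tau,j^l\mathsf U(b))&=0.\label{eq:sys2}
\end{align}
Set $\rho(\zeta):=T(x)$.

At $\zeta=\Ga(a)$, these systems have the nondegenerate solutions $a$ and $\tau_0$. Nearby, we take the solutions given by the implicit function theorem. They are the unique solutions nearest to $x$ and to $(b_0,T_{b_0}\mathsf W)$, respectively. This description defines $\rho$ in $\fR$ with parameters in $K$. Let $\Om$ be the set of points near which $\rho$ is defined and $\cC^\nu$; then $\Ga(a)\in\Om$.

The left-hand sides of each system form a bi-Lipschitz mapping on a fixed neighbourhood of $a$ or $\tau_0$, uniformly for $\zeta$ near $\Ga(a)$.

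\smallskip\noindent
\emph{Step 3. Property} (i).
Suppose that $u^+=j^LU(x)$. Then $j^l\mathsf U(b)-j^lU(b)=O(|x-b|^{\nu+1})$. By \eqref{eq:sys2}, there is therefore a point $\tau'=(b',T')\in Y$ with
$$
\la(\tau')=\la(\tau),\qquad|\tau'-\tau|\leq C|x-b|^{\nu+1}.
$$
For $\zeta$ near $\Ga(a)$, we get $s(b')=s(x)$, $|x-b|\leq2|x-b'|$, and
$$
|T(x)-T'(x)|\leq C|x-b'|^{\nu+1}\leq|x-b'|^{e+1}.
$$
By \eqref{eq:uniform} for $(\tau',x)$, it follows that $(x,T(x))\in S_U$.

\smallskip\noindent
\emph{Step 4. Property} (ii).
Suppose that $\zeta=\Ga(x)$. Let $\beta\in E$ be the point near $a$ with $s(\beta)=s(x)$. Then $|x-\beta|\leq C|x-a|$. In what follows, all errors are $O(|x-a|^{\nu+1})$.

Up to such errors, $\mathsf U,\mathsf W$ and $U,W$ have the same $l$-jets at $\beta$. So $\beta$ solves \eqref{eq:sys1}, and hence $b_0=\beta$, up to such errors. In the same sense, the point $(\beta,T_\beta W)\in Y$ solves \eqref{eq:sys2}, and hence equals $\tau$. By Taylor's formula, $\rho(\Ga(x))=W(x)+O(|x-a|^{\nu+1})$.
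\end{proof}

\begin{lemma}\label{lem:single}
There is a mapping $\rho:\Om\to K^m$, with $\Om$ bounded, which is a correction at every point of $E^\circ:=E\cap\Ga^{-1}(\Om)$, and such that $E\setminus E^\circ$ has dimension $<d$ near $0$.
\end{lemma}

\begin{proof}
The points at which a given mapping is a correction form a $V$-set. For (i), this follows from Lemma \ref{lem:closure}, and for (ii), from the chain rule. By Lemma \ref{lem:local} and saturation, there are finitely many mappings $\rho_i:\Om_i\to K^m$ such that the corresponding $V$-sets $A_i$ cover the part of $E$ interior to $X$, up to a set of dimension $<d$.

Let $E_i$ be the interior of $A_i$ in $E$, minus the closures of the $A_j$, $j<i$. The $E_i$ are disjoint $V$-sets, open in $E$, and they have the same covering property. By Lemma \ref{lem:zero}, $E\setminus E_i=\{\phi_i\circ\Ga=0\}$, where $\phi_i\geq0$ is continuous and $\fR$-definable. The open sets
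$$
\Om_i\cap\Bigl\{\phi_i>\sum_{j\neq i}\phi_j\Bigr\}
$$
are disjoint, and their inverse images by $\Ga$ meet $E$ in the $E_i$. Define $\rho$ on their union by the $\rho_i$, and restrict to a ball containing $\Ga(X)$.
\end{proof}

\subsection{The inductive step}
We will construct an $\fR$-definable set $S^+\subset\cJ^L$ which contains $\Ga(x)$ for $x$ near $0$, and whose exceptional set $E^+$ (defined as $E$ was) has dimension $<d$ at $0$. Here each derivative of a component of $V$ is subject to the same nesting condition as that component. By induction, $S^+$ will then have a nested $\fR$-definable $\cC^{k+1}$ section $\zeta(x)$ near $0$.

If $0\in E^\circ$, take $S^+:=\{\zeta\in\Om:(x,u,\rho(\zeta))\in S\}$. Then $0\notin E^+$, by (i), and $(u(x),\rho(\zeta(x)))$ is the required section of $S$.

So assume that $\Ga(0)\notin\Om$. By (O3), $\Om=\{\om>0\}$, where $\om\geq0$ is $\fR$-definable and $\cC^{k+1}$. Set $\ep(\zeta):=\rho(\zeta)-w$. By (O2), applied to the extension by zero of $\om/(1+\sum_{j\leq\nu}|D^j\ep|)$, there exists $N_0\in\IN$ such that
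\begin{equation}\label{eq:N0}
|D^j\ep|\leq C\om^{-N_0}\quad\text{on }\Om,\qquad j\leq\nu.
\end{equation}
Fix an integer $N\geq N_0+e+2$. Choose a semialgebraic $\cC^{k+1}$ function $\chi:K\to[0,1]$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Set
$$
\Theta:=\chi(\al/\om^N)\,\ep\quad\text{on }\Om,\qquad\Theta:=0\quad\text{elsewhere}.
$$
Let $S^+$ be the set of $\zeta\in\cJ^L$ such that:
\begin{enumerate}
\item[(a)] $(x,u,w+\Theta(\zeta))\in S$;
\item[(b)] if $\om(\zeta)>0$ and $\al(\zeta)\leq2\om(\zeta)^N$, then $|\ep(\zeta)|\leq\om(\zeta)^{N(k+1)}$.
\end{enumerate}

\begin{lemma}
Near $0$, we have $\Ga(x)\in S^+$ and $E^+\subset E\setminus E^\circ$.
\end{lemma}

\begin{proof}
Evaluate $\al,\om,\ep$ at $\Ga(x)$. Note that $\om\to0$ as $x\to0$. If $\al=\om=0$, then $x\in E\setminus E^\circ$, and (a), (b) are clear. In the three remaining cases, we show that (a), (b) hold at all points $(x',j^LU(x'),w^+)$ near $\Ga(x)$.

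If $\al>2\om^N$, then $x\notin E$. Near $\Ga(x)$, $\Theta=0$ and (b) is vacuous.

If $\al=0<\om$, then $x\in E^\circ$ and $w+\Theta=\rho$ near $\Ga(x)$. So (a) follows from (i), and (b) from $\ep(\Ga(x))=0$.

Suppose that $0<\al\leq2\om^N$. By \eqref{eq:loj1}, $\de^e\leq C\om^N$, so $\de=o(\om)$ as $x\to0$. Therefore $\om\circ\Ga$ stays above half its value at $x$ on the segment from $x$ to a nearest point of $E$. In particular, that point lies in $E^\circ$. By (ii), \eqref{eq:N0} and Taylor's formula,
$$
|\ep|\leq C\om^{-N_0}\de^{e(k+2)}\leq C\de^e\om^{N(k+1)-N_0}\leq C\om^{N(k+2)-N_0}.
$$
For $x$ near $0$, this gives $|\Theta|\leq|\ep|<c_0\de^e$ and $|\ep|<\om^{N(k+1)}$. The assertion follows from \eqref{eq:loj2} and continuity.
\end{proof}

Let $\zeta(x)$ be the $\cC^{k+1}$ section of $S^+$ given by induction. By (a), the mapping $(u(x),w(x)+\Theta(\zeta(x)))$ is a nested $\fR$-definable section of $S$. The following lemma completes the proof of Theorem \ref{thm:descent}.

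\begin{lemma}
The mapping $\Theta\circ\zeta$ is $\cC^k$ near $0$.
\end{lemma}

\begin{proof}
Regard $\al,\om,\ep,\Theta$ as functions of $x$, by composing with $\zeta$. By \S\ref{subsec:est}, it is enough to show that $|D^j\Theta|\leq C\om^2$ for $j\leq k$, where $\om>0$.

Fix such a point $x$, and set $r:=\om(x)^N$. We can assume $\al(x)\leq r$, since otherwise $\Theta=0$ near $x$. The functions $\al$ and $\om$ are Lipschitz. So, for a small $c$ independent of $x$, on the ball of centre $x$ and radius $cr$, the function $\om$ is comparable to $\om(x)$ and $\al\leq2\om^N$. On this ball, $|\ep|\leq Cr^{k+1}$, by (b), and $|D^{k+1}\ep|\leq C\om(x)^{-N_0}$, by \eqref{eq:N0}. Hence, by \eqref{eq:interp},
$$
|D^j\ep(x)|\leq Cr^{k+1-j}\om(x)^{-N_0},\qquad j\leq k.
$$
The derivatives of order $i$ of $\chi(\al/\om^N)$ at $x$ are bounded by $Cr^{-i}$. By Leibniz's rule, $|D^j\Theta(x)|\leq Cr\,\om(x)^{-N_0}\leq C\om(x)^2$.
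\end{proof}

\section{Nested quasianalytic equations}\label{sec:nested}

Let $\mathbb P:=\bigcup_p\IR(\!(t^{1/p})\!)$ be the field of Puiseux series, ordered so that $t$ is a positive infinitesimal. Every real formal power series in $q$ variables converges $t$-adically on $[-t,t]^q\subset\mathbb P^q$. Lipshitz and Robinson proved that the expansion of the ordered field $\mathbb P$ by all these functions is $o$-minimal \cite[Cor.\,3.15]{LR}.

Let $K$ be the Cauchy completion of $\mathbb P$. The powers $t^{-N}$, $N\in\IN$, are cofinal in $K$. We include a proof of the following standard fact.

\begin{lemma}\label{lem:compl}
An $o$-minimal expansion of a dense real closed subfield $F\subset K$ has an elementary extension whose underlying ordered field is $K$.
\end{lemma}

\begin{proof}
Take a maximal elementary extension $F_1$ in which $F$ is dense; this exists by Zorn's lemma, since such extensions have bounded cardinality. It is enough to show that $F_1$ is complete.

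Suppose that a Cauchy sequence $(z_j)$ has no limit in $F_1$. Realize its cut by an element $z$ of an elementary extension. The elements $f(z)$, where $f$ is $F_1$-definable, form a proper elementary extension of $F_1$. Given $f$, there is a closed interval with endpoints in $F_1$, containing $z$ and almost all $z_j$, on which $f$ is $\cC^1$. So $f$ is Lipschitz there, with a constant in $F_1$, and $f(z)$ is approximated by the $f(z_j)$ within every positive element of $F_1$. Thus $F_1$ is dense in the extension, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nested}]
By Lemma \ref{lem:compl}, the Lipshitz--Robinson structure has an elementary extension $\fS$ on $K$. By Miller's dichotomy \cite{Mil2}, either $\fS$ defines an exponential function, or every definable function of one variable is eventually bounded by a definable power function. An exponential, or a power with infinitely large exponent, would take a value at $1/t$ exceeding all $t^{-N}$. This is impossible, so $\fS$ is polynomially bounded.

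The germs at $0^+$ definable in $\IR_\cQ$ form an elementary extension of $\IR_\cQ$. By (Q4), Taylor expansion identifies this ordered field with a dense subfield of $\mathbb P$. By Lemma \ref{lem:compl}, there is therefore also an elementary extension $\fS'$ of $\IR_\cQ$ on $K$.

The function defined by $G$ in $\fS'$ and the function defined by its Taylor series in $\fS$ coincide on $[-t,t]^{n+m}$. Indeed, for every $N$, both differ from the Taylor polynomial of order $N$ by at most a real constant times $t^{N+1}$. Let $\fR$ be the expansion of $K$ by this common function.

The series $H$ defines a nested $\fS$-definable $\cC^\infty$ mapping near $0\in K^n$. Let $H_k$ be its Taylor polynomial of order $k$. For a suitable real constant $C$, the graph of $H$ near $0$ lies in the $\fR$-definable set
$$
S:=\{(x,y)\in[-t,t]^{n+m}:\ G(x,y)=0,\ |y-H_k(x)|\leq C|x|^{k+1}\}.
$$
(These statements hold in $\mathbb P$, by the formal identities, and pass to $K$.) By Theorem \ref{thm:descent}, $S$ has a nested $\fR$-definable $\cC^k$ section $h$ near $0$.

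The mapping $h$ is defined in $\fS'$ by a formula with parameters. Consider the assertion that, for some values of the parameters, this formula defines a nested $\cC^k$ mapping $h$ on a box centred at $0$, with $G(x,h(x))=0$ and $|h(x)-H_k(x)|\leq C|x|^{k+1}$. This is a first-order sentence over $\IR$. It holds in $\fS'$, and therefore in $\IR_\cQ$.
\end{proof}

\section{Remarks on the loss of regularity}\label{sec:remarks}

The following example shows that the regularity in Theorem \ref{thm:nested} cannot be improved, even for one linear analytic equation. It is a variant of the constructions of Osgood, Gabrielov \cite{Gab71} and Paw\l ucki \cite{Paw}.

\begin{example}\label{ex:smooth}
Set $c_j:=2^{-j}$ and $a_j(s):=\prod_{i=1}^j(s-c_i)$. For complex $|s|<1/2$, each factor has modulus at most $1$. So the functions
$$
\theta(s,v):=\sum_{j\geq1}a_j(s)v^j,\qquad
f(s,u,v):=\sum_{d\geq1}u^d\sum_{j\geq d}\frac{a_j(s)}{s-c_d}v^j
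$$
are analytic near $0$. Let $\varphi(s,u,v):=(s,u,uv,u\theta(s,v))$. Then $f=H_0\circ\varphi$ formally at $0$, where
$$
H_0(x_1,\ldots,x_4):=\sum_{d\geq1}\frac1{x_1-c_d}\Bigl(x_2^{d-1}x_4-\sum_{1\leq j<d}a_j(x_1)x_2^{d-j}x_3^j\Bigr).
$$
Hence the equation
\begin{equation}\label{eq:comp}
y_0-f(s,u,v)=\sum_{i=1}^4y_i\cdot(x_i-\varphi_i(s,u,v))
\end{equation}
has a formal solution in the variables $(x,s,u,v)$, in which $y_0$ depends only on $x$.

Suppose that there is a $\cC^d$ solution of this form, on a neighbourhood of $0$ that contains the point $x_1=s=c_d$ (with all other coordinates zero). Then $f=y_0\circ\varphi$ near $(c_d,0,0)$. Since $\theta(c_d,v)$ is a polynomial, the Taylor coefficient of $u^d$ in $y_0(\varphi(c_d,u,v))$ is a polynomial in $v$. The same coefficient of $f(c_d,u,v)$ is $\sum_{j\geq d}a_j'(c_d)v^j$, and all of its terms are nonzero. This is a contradiction.

So no neighbourhood of $0$ carries nested $\cC^k$ solutions for all $k$. In particular, there is no nested $\cC^\infty$ solution, definable or not.
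\end{example}

\begin{remarks}
(1)\, Using equations of the form \eqref{eq:comp}, Theorem \ref{thm:nested} shows that, if $f,\varphi$ are of class $\cQ$ and $f$ is formally composite with $\varphi$ at one point, then $f=g\circ\varphi$ near that point, where $g$ is definable and $\cC^k$. No condition on the rank of $\varphi$ is needed. Compare \cite{BBC}, where $\varphi$ is generically a submersion, and \cite{BMP,BCM}, where the formal condition is assumed at every point.

\smallskip\noindent
(2)\, Weierstrass division is also a nested problem. By formal division and Theorem \ref{thm:nested}, it holds in every quasianalytic class with definable $\cC^k$ quotient and remainder. The $\cC^\infty$ result of \cite[\S7]{BBB} requires the divisor to be hyperbolic.

\smallskip\noindent
(3)\, The sets of variables in Theorem \ref{thm:nested} have to be nested, because other constraints can encode differential equations (cf.\ \cite{Rond}). For example,
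$$
y_1(x_1)-y_2(x_2)=(x_1-x_2)y_2(x_2)+(x_1-x_2)^2y_3(x_1,x_2)
$$
has a formal solution with $y_2(0)=1$. Every continuous solution with this initial value has $y_2=\exp$, so none is semialgebraic.

\smallskip\noindent
(4)\, For $n\geq3$ and a formal solution which is not isolated, we do not prove that Theorem \ref{thm:main} holds with a solution of class $\cQ'$. By Theorem \ref{thm:noeth}, this is true for all systems of class $\cQ'$ precisely when $\cQ'_n$ is Noetherian. We do not determine here which structures have that property.
\end{remarks}

\begin{thebibliography}{99}

\bibitem{Artin}
M. Artin, \textit{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968), 277--291.

\bibitem{BBB}
A. Belotto da Silva, I. Biborski and E. Bierstone, \textit{Solutions of quasianalytic equations}, Selecta Math. (N.S.) \textbf{23} (2017), 2523--2552.

\bibitem{BBC}
A. Belotto da Silva, E. Bierstone and M. Chow, \textit{Composite quasianalytic functions}, Compos. Math. \textbf{154} (2018), 1960--1973.

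\bibitem{BK}
A. Belotto da Silva and A. Kiro, \textit{Division and noetherianity in quasianalytic Denjoy-Carleman classes}, preprint, 2026, arXiv:2610.40265.

\bibitem{BCM}
E. Bierstone, J.-B. Campesato and P.D. Milman, \textit{$\mathcal C^m$ solutions of semialgebraic or definable equations}, Adv. Math. \textbf{385} (2021), 107777.

\bibitem{BM}
E. Bierstone and P.D. Milman, \textit{Resolution of singularities in Denjoy-Carleman classes}, Selecta Math. (N.S.) \textbf{10} (2004), 1--28.

\bibitem{BMdiv}
E. Bierstone and P.D. Milman, \textit{Malgrange division by quasianalytic functions}, J. London Math. Soc. \textbf{95} (2017), 725--741.

\bibitem{BMP}
E. Bierstone, P.D. Milman and W. Paw\l ucki, \textit{Composite differentiable functions}, Duke Math. J. \textbf{83} (1996), 607--620.

\bibitem{vdD}
L. van den Dries, \textit{Tame Topology and O-minimal Structures}, Cambridge Univ. Press, 1998.

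\bibitem{Esc}
J. Escribano, \textit{Approximation theorems in o-minimal structures}, Illinois J. Math. \textbf{46} (2002), 111--128.

\bibitem{Gab71}
A. Gabrielov, \textit{Formal relations between analytic functions}, Funct. Anal. Appl. \textbf{5} (1971), 318--319.

\bibitem{Gab96}
A. Gabrielov, \textit{Complements of subanalytic sets and existential formulas for analytic functions}, Invent. Math. \textbf{125} (1996), 1--12.

\bibitem{LS}
J. Lipman and A. Sathaye, \textit{Jacobian ideals and a theorem of Brian\c con-Skoda}, Michigan Math. J. \textbf{28} (1981), 199--222.

\bibitem{LR}
L. Lipshitz and Z. Robinson, \textit{Overconvergent real closed quantifier elimination}, Bull. London Math. Soc. \textbf{38} (2006), 897--906.

\bibitem{Mat}
H. Matsumura, \textit{Commutative Ring Theory}, Cambridge Univ. Press, 1986.

\bibitem{Mil}
C. Miller, \textit{Infinite differentiability in polynomially bounded o-minimal structures}, Proc. Amer. Math. Soc. \textbf{123} (1995), 2551--2555.

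\bibitem{Mil2}
C. Miller, \textit{A growth dichotomy for o-minimal expansions of ordered fields}, Logic: from Foundations to Applications, Oxford Univ. Press, 1996, 385--399.

\bibitem{Now}
K.J. Nowak, \textit{On division of quasianalytic function germs}, Internat. J. Math. \textbf{24} (2013), arXiv:1310.1487.

\bibitem{Paw}
W. Paw\l ucki, \textit{On relations among analytic functions and geometry of subanalytic sets}, Bull. Polish Acad. Sci. Math. \textbf{37} (1989), 117--125.

\bibitem{Pop}
D. Popescu, \textit{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem{RSW}
J.-P. Rolin, P. Speissegger and A.J. Wilkie, \textit{Quasianalytic Denjoy-Carleman classes and o-minimality}, J. Amer. Math. Soc. \textbf{16} (2003), 751--777.

\bibitem{Rond}
G. Rond, \textit{Artin approximation}, J. Singul. \textbf{17} (2018), 108--192.

\bibitem{Sei}
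A. Seidenberg, \textit{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

\bibitem{Tou}
J.-C. Tougeron, \textit{Id\'eaux de fonctions diff\'erentiables}, Springer-Verlag, 1972.

\end{thebibliography}

\end{document}
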